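\documentclass[12pt]{amsart}

\title{On a family of four-dimensional lattice polytopes without quadratic triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amssymb, amsmath}
\usepackage{enumerate}
\usepackage[colorlinks,breaklinks, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\om}{\omega}
\newcommand{\sS}{\mathsf S}
\newcommand{\sN}{\mathsf N}
\newcommand{\sW}{\mathsf W}
\newcommand{\sE}{\mathsf E}
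\newcommand{\SW}{\mathsf{sw}}
\newcommand{\SE}{\mathsf{se}}
\newcommand{\NW}{\mathsf{nw}}
\newcommand{\NE}{\mathsf{ne}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\begin{abstract}
A triangulation of a lattice polytope is called quadratic if it is regular, unimodular and flag. S.~Morales has asked whether a lattice polytope of dimension at most four can have a flag unimodular triangulation without having a quadratic one. We show that it can. More precisely, we give an infinite family of four-dimensional lattice polytopes which have: (a) a regular unimodular triangulation, (b) a flag unimodular triangulation, and (c) no quadratic triangulation. Each of them is the Cayley sum of three long and thin parallelograms. The proofs do not use a computer.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Triangulations of lattice polytopes are a basic tool in the study of toric rings. We start with the three properties of triangulations that this paper is about, and with their algebraic meaning. For a full account we refer to \cite{sturmfels} and \cite{hpps}.

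Let $P\subset\R^d$ be a $d$-dimensional lattice polytope and let $\T$ be a triangulation of $P$ with vertices in $\Z^d$. It is \emph{unimodular} if its $d$-simplices have volume $1/d!$. In that case every lattice point of $P$ is a vertex of $\T$. It is \emph{flag} if every set of vertices that are pairwise joined by edges is a face of $\T$. It is \emph{regular} if there is a height function $\om\colon P\cap\Z^d\to\R$ such that for every face $F$ of $\T$ some affine function $\ell$ satisfies
\begin{equation}\label{eq:regular}
\ell\le\om \text{ on } P\cap \Z^d, \text{ with equality exactly at the vertices of } F.
\end{equation}
A triangulation with all three properties is called \emph{quadratic}.

The Stanley--Reisner ideals of the regular unimodular triangulations of $P$ are exactly the squarefree initial ideals of the toric ideal of $P$, provided the lattice points of $P$ affinely generate $\Z^d$; see \cite[Chapter 8]{sturmfels}. A Stanley--Reisner ideal is generated in degree two when the triangulation is flag. A quadratic triangulation therefore gives a quadratic Gr\"obner basis, and shows that the toric ring of $P$ is Koszul.

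Regularity is often the hardest of the three properties to establish. One would like to know whether it can always be arranged once the other two are available. In the plane it can.

\begin{example}\label{ex:polygons}
Let $P$ be a lattice polygon which is not a unimodular triangle. If $P$ has only three lattice points on its boundary, then in any unimodular triangulation they are pairwise joined by edges and do not form a face. If $P$ has at least four, then it has a quadratic triangulation by a theorem of W.~Bruns, J.~Gubeladze and N.V.~Trung \cite[Section 3.2]{bgt}. So every polygon with a flag unimodular triangulation has a quadratic one.
\end{example}

S.~Morales recently showed in \cite{morales} that this fails in higher dimension, and asked in \cite[Problem 4.7]{morales} whether it fails in dimension at most four. We answer this question in the affirmative, with polytopes that also have regular unimodular triangulations.

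Let $q\ge4$ and $L\ge1$ be integers. In $\Z^2$ put
\[ s=(0,1),\qquad a=(1,0),\qquad b=(1,q),\qquad c=(1,2q), \]
and consider the three parallelograms
\begin{equation}\label{eq:ABC}
\begin{split}
A&=[0,L]\,a+[0,2q+1]\,s,\\
B&=[0,L]\,b+[0,q+1]\,s,\\
C&=[0,L]\,c+[0,q+1]\,s.
\end{split}
\end{equation}
Our polytope is their Cayley sum
\begin{equation}\label{eq:P}
P(q,L)=\conv\bigl(A\times\{(0,0)\}\ \cup\ B\times\{(1,0)\}\ \cup\ C\times\{(0,1)\}\bigr)\subset\R^4.
\end{equation}
The main result, Theorem~\ref{thm:main}, says that \emph{$P(q,L)$ has a regular unimodular triangulation and a flag unimodular triangulation, but has no quadratic triangulation when $L$ is large enough.}

We construct the two triangulations in Section~\ref{sec:construction}. In Section~\ref{sec:restrictions} we study an arbitrary flag unimodular triangulation of $P(q,L)$. We find that, of any two of the parallelograms, one must contain a long zigzag path adapted to the direction of the other. The widths in \eqref{eq:ABC} are chosen so that no parallelogram has room for two such paths side by side, and this forces a cyclic pattern. A height function would then have to be more convex along $A$ than along $C$, along $C$ than along $B$, and along $B$ than along $A$.

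Several earlier examples are related to ours. H.~Ohsugi and T.~Hibi \cite{ohsugi-hibi} found a nine-dimensional polytope with no regular unimodular triangulation, which does have a unimodular triangulation by R.~Firla and G.~Ziegler \cite{firla-ziegler}. Matroid base polytopes without quadratic triangulations were found in \cite{dfmr} and \cite{bcllm}. Two of our tools also have a history. Monotone lattice paths were used by J.-M.~Kantor and K.~Sarkaria \cite{kantor-sarkaria} and by F.~Santos and Ziegler \cite{santos-ziegler} to triangulate the region between a polygon and a segment. A cycle of three inequalities is the classical way to prove that a given triangulation is not regular, see \cite{drs}. The new point is that such a cycle appears in \emph{every} flag unimodular triangulation of $P(q,L)$.

\subsection*{Notation}
We identify a simplex with its set of vertices. A \textbf{rod} of \textbf{direction} $e=(1,\sigma)\in\Z^2$ and \textbf{width} $w$ is a parallelogram $H=[0,L]\,e+[0,w]\,s$. Thus $A$, $B$ and $C$ are rods. When the rod is clear from the context we write
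\[ \langle i,r\rangle:=ie+rs, \]
and we say that this point lies in \textbf{column} $i$ and \textbf{row} $r$. For $Q\in\Z$ we define the linear form $h_Q$ by $h_Q\langle i,r\rangle=Qi-r$. Up to sign, it is the determinant with the vector $\langle1,Q\rangle$. The \textbf{reflection} of $H$ is the map $\langle i,r\rangle\mapsto\langle i,w-r\rangle$. It preserves $H$ and $\Z^2$, and its linear part exchanges $\langle1,Q\rangle$ and $\langle1,-Q\rangle$.

We use $\sS$, $\sN$, $\sW$, $\sE$ for the sets of lattice points of $H$ in row $0$, row $w$, column $0$ and column $L$, respectively. The four corners are $\SW$, $\SE$, $\NW$, $\NE$.

\section{Cayley sums of polygons} \label{sec:cayley}

In this section we recall how triangulations of Cayley sums are described by tilings in the plane, and we state the main theorem.

Let $P_1,\dots,P_k\subset\R^2$ be lattice polytopes, at least one of which is two-dimensional, and let $v_1,\dots,v_k$ be the vertices of the standard simplex in $\R^{k-1}$. The \textbf{Cayley sum} $P_1*\dots*P_k$ is the convex hull of the sets $P_j\times\{v_j\}$. Its set of lattice points is the disjoint union of those of the $P_j$, and we drop $v_j$ from the notation.

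\begin{definition}
A \textbf{mixed cell} is a tuple $(X_1,\dots,X_k)$ of nonempty sets $X_j\subset P_j\cap\Z^2$ whose union is a full-dimensional simplex in $P_1*\dots*P_k$. Its \textbf{tile} is the polygon $\conv X_1+\dots+\conv X_k$. Each face of the tile is, in a unique way, a sum of faces of the $\conv X_j$. The tuple of these faces is its \textbf{label}.
\end{definition}

A tile is a triangle when one $X_j$ has three elements, and a parallelogram when two of the $X_j$ have two elements. The remaining $X_j$ are single points. The simplex is unimodular if and only if its tile is a triangle of area $1/2$ or a parallelogram of area $1$. The next result is known as the Cayley trick.

\begin{theorem}[{\cite[Theorem 3.1]{hrs}, see also \cite[Section 9.2]{drs}}]\label{thm:cayley}
A set of mixed cells is the set of maximal simplices of a triangulation of $P_1*\dots*P_k$ if and only if the following hold:
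\begin{enumerate}[(i)]
\item their tiles form a polygonal subdivision of $P_1+\dots+P_k$;
\item two tiles that meet give the same label to their common face;
\item for each $j$, any two of the simplices $\conv X_j$ meet in a common, possibly empty, face.
\end{enumerate}
\end{theorem}

We can now state our result on the polytope $P(q,L)=A*B*C$ of \eqref{eq:P}.

\begin{theorem}\label{thm:main}
Let $q\ge4$.
\begin{enumerate}[(a)]
\item For every $L\ge1$, the polytope $P(q,L)$ has a regular unimodular triangulation.
\item For every $L\ge1$, it has a flag unimodular triangulation.
\item For all sufficiently large $L$, it has no quadratic triangulation.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are Propositions~\ref{prop:regular} and~\ref{prop:flag}. Part (c) is proved at the end of Section~\ref{sec:restrictions}.

\begin{corollary}
In every dimension $d\ge4$ there are infinitely many lattice polytopes, up to unimodular equivalence, that have a regular unimodular triangulation and a flag unimodular triangulation but no quadratic triangulation.
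\end{corollary}
\begin{proof}
The number of lattice points of $P(q,L)$ grows with $L$, which settles $d=4$. For larger $d$, take iterated pyramids of height one. Coning a triangulation preserves each of the three properties, and so does restricting it to a face of the polytope.
\end{proof}

\begin{remark}
By Example~\ref{ex:polygons} and Theorem~\ref{thm:main}, the least dimension of a polytope with a flag unimodular triangulation and no quadratic triangulation is three or four. We do not know which. We have also made no attempt to minimize $L$.
\end{remark}

\section{Two unimodular triangulations} \label{sec:construction}

\subsection{A regular triangulation}
We use placing triangulations, see \cite[Section 4.3]{drs}. One adds the points one at a time, each outside the convex hull of the previous ones, and joins the new point to the boundary simplices visible from it. If the new point lies outside the affine hull, it is joined to all simplices. The result is always regular.

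\begin{lemma}\label{lem:order}
Order the lattice points of a rod of width $w$ by increasing column, and within each column by decreasing row. Let $\xi$ be one of the linear forms $\langle i,r\rangle\mapsto\pm i$ or $\pm h_Q$, with $0\le Q\le w$. Then at each point after the first, $\xi$ exceeds its maximum on the earlier points by at most $1$.
\end{lemma}
\begin{proof}
From one point to the next, the column changes by $0$ or $1$, and $h_Q$ changes by $1$ or by $Q-w\le0$. The negatives of these forms are maximal at the first point $\langle0,w\rangle$.
\end{proof}

\begin{proposition}\label{prop:regular}
The polytope $P(q,L)$ has a regular unimodular triangulation.
\end{proposition}
\begin{proof}
We place the points of $B$, then those of $C$, then those of $A$. On $B$ and $A$ we use the order of Lemma~\ref{lem:order}, and on $C$ its image under the reflection. The triangulation of $B$ uses all lattice points of a polygon, so it is unimodular. Adding the first point of $C$, or the first point of $A$, produces a pyramid of height one.

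Let $p$ be a later point of $A$ and let $A'$ be the convex hull of the points of $A$ before it. A facet of $A'*B*C$ that is visible from $p$ corresponds to an edge of $A'+B+C$. If $\xi$ is the primitive outer normal of this edge, then the lattice distance from $p$ to the facet is $\xi(p)-\max_{A'}\xi$. In the coordinates of $A$ we have $b=\langle1,q\rangle$ and $c=\langle1,2q\rangle$, and each edge of $A'$ is parallel to $s$ or to $\langle1,Q\rangle$ with $0\le Q\le 2q+1$. By Lemma~\ref{lem:order} the distance is $1$, so the new simplices are unimodular.

The later points of $C$ are treated in the same way, since $b$ becomes $\langle1,q\rangle$ in the coordinates of $C$ after the reflection.
\end{proof}

\subsection{A flag triangulation}
We first triangulate the three rods.

\begin{definition}\label{def:standard}
Let $H$ be a rod of width $Q+1$, with $Q\ge4$. Its \textbf{standard triangulation} has as edges all the vertical unit segments and, for $0\le i<L$, the segments
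\[
\{\langle i,0\rangle,\langle i+1,r\rangle\},\qquad
\{\langle i,1\rangle,\langle i+1,Q\rangle\},\qquad
\{\langle i,r+1\rangle,\langle i+1,Q+1\rangle\}\qquad(0\le r\le Q).
\]
The \textbf{standard path} starts at $\NW$. In each column $i<L$ it goes down to $\langle i,1\rangle$ and then jumps to $\langle i+1,Q\rangle$. In column $L$ it goes down to $\SE$.
\end{definition}

The standard triangulation is unimodular. It is also flag. Indeed, pairwise adjacent vertices lie in two consecutive columns, with at most two in each. Three such vertices span a unimodular triangle bounded by edges, which must be a face. Four would give two crossing edges.

We give $A$ the standard triangulation and path with $Q=2q$. We give $B$ and $C$ the \emph{reflections} of the standard triangulation and path with $Q=q$. In each of the three rods $H$, let $\Gamma$ be the vertex set of the path, and put
\[ H^-=\Gamma\cup\sS,\qquad H^+=\Gamma\cup\sN. \]
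The following facts are immediate from Definition~\ref{def:standard}.
\begin{itemize}
\item[-] The only edges with both ends in $\Gamma$ are those of the path.
\item[-] Every face lies in $H^-$ or in $H^+$, and $H^-\cap H^+=\Gamma$.
\item[-] In $A$ we have $\Gamma\cap\sS=\{\SE\}$, $\Gamma\cap\sN=\{\NW\}$, $\sW\subset A^-$ and $\sE\subset A^+$.
\item[-] For $H=B,C$ we have $\Gamma\cap\sS=\{\SW\}$, $\Gamma\cap\sN=\{\NE\}$, $\sE\subset H^-$ and $\sW\subset H^+$.
\end{itemize}

Let $\Delta$ be the simplicial complex consisting of the sets $X\cup Y\cup Z$, where $X$, $Y$, $Z$ are possibly empty faces of the triangulations of $A$, $B$, $C$, contained in the three entries of some line of Table~\ref{table:cells}.

\begin{table}[ht]
\caption{The faces of $\Delta$.}\label{table:cells}
\begin{tabular}{|c|c|c|c|}
\hline
Line & in $A$ & in $B$ & in $C$\\
\hline
1 & $\SE$ & $B^-$ & $\SW$\\
2 & $\sS$ & $\Gamma$ & $\SW$\\
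3 & $\SW$ & $B^+$ & $\SW$\\
4 & $\SE$ & $\sE$ & $\sS$\\
\hline
5 & $A^-$ & $\NE$ & $\SW$\\
6 & $\Gamma$ & $\NE$ & $\sS$\\
7 & $A^+$ & $\NE$ & $\SE$\\
8 & $\sW$ & $\sN$ & $\SW$\\
\hline
9 & $\NW$ & $\NE$ & $C^-$\\
10 & $\NW$ & $\sN$ & $\Gamma$\\
11 & $\NW$ & $\NW$ & $C^+$\\
12 & $\sN$ & $\NE$ & $\sE$\\
\hline
\end{tabular}
\end{table}

\begin{lemma}\label{lem:triangulation}
The complex $\Delta$ is a unimodular triangulation of $P(q,L)$.
\end{lemma}
\begin{proof}
We write a triple of faces of $A,B,C$ for their Minkowski sum, with that triple as its label. Consider the four broken lines, each listed from left to right,
\begin{align*}
\Pi_0&:\quad(\sS,\SW,\SW),\ (\SE,\sS,\SW),\ (\SE,\SE,\sS);\\
\Pi_1&:\quad(\SW,\sN,\SW),\ (\sS,\NE,\SW),\ (\SE,\NE,\sS);\\
\Pi_2&:\quad(\NW,\sN,\SW),\ (\NW,\NE,\sS),\ (\sN,\NE,\SE);\\
\Pi_3&:\quad(\NW,\NW,\sN),\ (\NW,\sN,\NE),\ (\sN,\NE,\NE).
\end{align*}
The slopes of $a,b,c$ increase, so $\Pi_0$ and $\Pi_3$ are the lower and upper boundary of $A+B+C$. The region between two consecutive broken lines consists of a hexagon and a parallelogram with a common vertical side, namely
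\begin{align*}
&(\sS,B,\SW)\text{ and }(\SE,\sE,\sS)&&\text{between $\Pi_0$ and $\Pi_1$};\\
&(A,\NE,\sS)\text{ and }(\sW,\sN,\SW)&&\text{between $\Pi_1$ and $\Pi_2$};\\
&(\NW,\sN,C)\text{ and }(\sN,\NE,\sE)&&\text{between $\Pi_2$ and $\Pi_3$}.
\end{align*}
These six polygons subdivide $A+B+C$, and their labels agree on common faces. As $s$ forms a lattice basis with each of $a,b,c$, the three parallelograms are grids of tiles of area $1$. These are the tiles of lines 4, 8 and 12.

Each hexagon is a translate of $H+[0,L]\,g$, where $(H,g)$ is $(B,a)$, $(A,c)$ or $(C,b)$. After reflecting $B$ and $C$, we have $g=\langle1,Q\rangle$ in all three cases. Along the standard path $h_Q$ increases in steps of $1$, from its minimum on $H$ to its maximum. So every chord of $H$ parallel to $g$ meets the path exactly once. We can therefore tile the hexagon by the triangles behind the path, the triangles ahead of the path translated by $Lg$, and the parallelograms
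\[ (\text{an edge of the path})+[j,j+1]\,g,\qquad 0\le j<L, \]
which have area $1$. The point $\langle i+1,Q+1\rangle=\langle i,1\rangle+g$ is ahead of the path, and $\langle i,0\rangle=\langle i+1,Q\rangle-g$ is behind it. Undoing the reflections, we see that the triangles ahead of the path are those in $B^-$, $A^+$ and $C^-$. We have obtained the tiles of lines 1--3, 5--7 and 9--11.

Inside each of the six polygons, adjacent tiles have matching labels by construction. Each side of these polygons is a side of one rod plus a corner of each of the other two, and it is cut at all its lattice points. Hence labels also match across these sides. By Theorem~\ref{thm:cayley} the tiles define a unimodular triangulation of $P(q,L)$, all of whose faces belong to $\Delta$.

Conversely, every element of $\Delta$ is a face of this triangulation. To see this, note that a face of $H$ contained in $H^\pm$ lies either in a triangle contained in $H^\pm$ or in $\Gamma$. In the second case lines 2, 6 and 10 apply.
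\end{proof}

\begin{proposition}\label{prop:flag}
The unimodular triangulation $\Delta$ of $P(q,L)$ is flag.
\end{proposition}
\begin{proof}
The edges of $\Delta$ between different rods can be read from Table~\ref{table:cells}. They are listed in Table~\ref{table:edges}, where $\sS^\circ$ and $\sN^\circ$ denote $\sS$ and $\sN$ without their endpoints.

\begin{table}[ht]
\caption{The edges of $\Delta$ between different rods.}\label{table:edges}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
point of $A$ & $\SE$ & $\sS^\circ$ & $\SW$ & $\sW\setminus\{\SW\}$ & other\\
neighbors in $B$ & $B^-$ & $\Gamma$ & $B^+$ & $\sN$ & $\NE$\\
\hline
point of $C$ & $\SW$ & $\sS^\circ$ & $\SE$ & $\sE\setminus\{\SE\}$ & other\\
neighbors in $A$ & $A^-$ & $\Gamma$ & $A^+$ & $\sN$ & $\NW$\\
\hline
point of $B$ & $\NW$ & $\sN^\circ$ & $\NE$ & $\sE\setminus\{\NE\}$ & other\\
neighbors in $C$ & $C^+$ & $\Gamma$ & $C^-$ & $\sS$ & $\SW$\\
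\hline
\end{tabular}
\end{table}

Let $X\subset A$, $Y\subset B$, $Z\subset C$ be such that $X\cup Y\cup Z$ consists of pairwise adjacent vertices. The triangulations of the rods are flag, so $X$, $Y$ and $Z$ are faces. We must show that $(X,Y,Z)$ fits a line of Table~\ref{table:cells}.

Suppose $Y\not\subset\{\NE\}$. Then $X\subset\sS\cup\sW$. If $X$ meets $\sW\setminus\{\SW\}$, then $Y\subset\sN$, so $Y$ meets $\sN\setminus\{\NE\}$, and this forces $X\subset\sW$. Otherwise $X\subset\sS$, and there are three possibilities: $Y\subset\Gamma$; or $Y\subset B^-$ has a point outside $\Gamma$, and $X\subset\{\SE\}$; or $Y\subset B^+$ has a point outside $\Gamma$, and $X\subset\{\SW\}$. This proves the first assertion below. The other two follow in the same way from the second and third parts of Table~\ref{table:edges}.
\begin{enumerate}[(1)]
\item If $Y\not\subset\{\NE\}$, then $(X,Y)$ fits line 1, 2, 3 or 8.
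\item If $X\not\subset\{\NW\}$, then $(X,Z)$ fits line 5, 6, 7 or 12.
\item If $Z\not\subset\{\SW\}$, then either $(Y,Z)$ fits line 9, 10 or 11, or $Y$ meets $\sE\setminus\{\NE\}$ and $(Y,Z)$ fits line 4.
\end{enumerate}

If $Z\subset\{\SW\}$ and $Y\not\subset\{\NE\}$, we are done by (1). If $Y\subset\{\NE\}$ and $X\not\subset\{\NW\}$, we are done by (2). If $X\subset\{\NW\}$, $Y\subset\{\NE\}$ and $Z\subset\{\SW\}$, then line 9 applies. We may therefore assume that $Z\not\subset\{\SW\}$, and that $X\subset\{\NW\}$ or $Y\not\subset\{\NE\}$. We consider the two cases of (3).

Suppose $Y$ meets $\sE\setminus\{\NE\}$ and $(Y,Z)$ fits line 4. The first condition gives $X\subset\sS$. As $Z$ meets $\sS\setminus\{\SW\}$, we also have $X\subset A^+$. Hence $X\subset\{\SE\}$, and $(X,Y,Z)$ fits line 4.

Suppose $(Y,Z)$ fits line 9, 10 or 11. It suffices to show that $X\subset\{\NW\}$, so we may assume that $Y$ meets $\sN\setminus\{\NE\}$. Then $X\subset\sW$ and $Z\subset C^+$. Since $C^+\cap\sS=\{\SW\}$, the set $Z$ has a point outside $\sS$, which gives $X\subset\sN$. Therefore $X\subset\{\NW\}$.
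\end{proof}

\section{Restrictions on flag unimodular triangulations} \label{sec:restrictions}

In this section $q\ge4$ is fixed, $K=40q$, and \emph{$\T$ is an arbitrary flag unimodular triangulation of $P(q,L)$.} Each rod, and the Cayley sum of any two rods, is a face of $P(q,L)$. So $\T$ restricts to a unimodular triangulation of it. Constants in $O(\cdot)$ depend only on $q$.

\subsection{Pairs of rods}

\begin{definition}\label{def:carry}
Let $H$ and $G$ be two different rods among $A,B,C$, let $g$ be the direction of $G$, and let $i_H,i_G$ be integers. We say that $H$ \textbf{carries} $G$ at $(i_H,i_G)$ if there are lattice points $y_t\in H$ and $z_j\in G$, for $|t|,|j|\le K$, such that:
\begin{enumerate}[(i)]
\item $z_j=z_0+jg$ for all $j$;
\item $\det(y_{t+1}-y_t,g)$ is independent of $t$ and equal to $\pm1$;
\item $\{y_t,y_{t+1},z_j,z_{j+1}\}$ is a face of $\T$ for $-K\le t,j<K$;
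\item the columns of $y_0$ and $z_0$ differ from $i_H$ and $i_G$, respectively, by at most $3$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:columns}
If $L$ is large enough in terms of $q$, then there are $i_A,i_B,i_C\in\{0,\dots,L\}$ such that for any two different rods $H,G\in\{A,B,C\}$, either $H$ carries $G$ at $(i_H,i_G)$ or $G$ carries $H$ at $(i_G,i_H)$.
\end{proposition}
\begin{proof}
Fix two rods $H,G$, with directions $e,g$ and widths $w_H,w_G$. Let $\M$ be the tiling of the hexagon $H+G$ given by Theorem~\ref{thm:cayley}. A tile has no lattice points other than its vertices. So every lattice point of $H+G$ is a vertex of $\M$, and we identify it with its label $(y,z)\in H\times G$. Along an edge of $\M$ exactly one of $y$ and $z$ changes, and accordingly we speak of $H$-edges and $G$-edges. We call a vertex \emph{ordinary} if it is interior and lies on exactly four tiles, all of them parallelograms.

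We first show that almost all vertices are ordinary. Each triangle of $\T$ in $H$ or $G$ lies in exactly one tetrahedron of $H*G$. Hence $\M$ has $n_3=2L(w_H+w_G)$ triangles. It has $n_\partial=4L+2(w_H+w_G)$ boundary edges. Euler's formula gives
\[ \sum_v(\deg v-4)=n_3-n_\partial-4. \]
Let $V_1$ be the set of vertices on the boundary or on a triangle, so that $|V_1|=O(L)$. Around any other vertex, $H$-edges and $G$-edges alternate, so its degree is even and at least $4$. Let $V_2$ be the set of those with degree at least $6$. The vertices that are not ordinary are exactly those in $V_1\cup V_2$, and
\[ \sum_{v\in V_1}\deg v+\frac13\sum_{v\in V_2}\deg v\ \le\ n_3+4|V_1|=O(L). \]

Call a vertex \emph{good} if all vertices within graph distance $2K$ of it are ordinary. An ordinary vertex that is not good is reached from $V_1\cup V_2$ by a path of length at most $2K$ whose later vertices all have degree $4$. There are at most $3^{2K}\sum_{v\in V_1\cup V_2}\deg v$ such paths. So only $O(L)$ vertices are not good. It follows that for all but $O(L^2)$ of the $(L+1)^3$ triples $(i_A,i_B,i_C)$, the points
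\[ i_Aa+i_Bb,\qquad i_Aa+i_Cc,\qquad i_Bb+i_Cc \]
are good in their respective tilings. For large $L$ we can choose such a triple.

Let $(y_0,z_0)$ be the label of $i_He+i_Gg$. If $y_0$ lies in column $i_H+m$, then $z_0$ lies in column $i_G-m$, and comparing second coordinates gives $q|m|\le w_H+w_G\le3q+2$. Thus $|m|\le3$, which is (iv).

An ordinary vertex $(y,z)$ has neighbors $(y',z)$, $(y'',z)$, $(y,z')$, $(y,z'')$. Its four tiles are the sums of one of the edges $\{y,y'\}$, $\{y,y''\}$ with one of the edges $\{z,z'\}$, $\{z,z''\}$. Consequently, the pair $\{z',z''\}$ does not change when we move along an $H$-edge to another ordinary vertex. Likewise, $\{y',y''\}$ does not change along a $G$-edge.

Define $y_t$ for $|t|\le K+1$ by following the $H$-edges from $(y_0,z_0)$ in both directions, and define $z_j$ by following the $G$-edges. By the previous paragraph and induction on $|t|+|j|$, for $|t|,|j|\le K$ the pair $(y_t,z_j)$ is a vertex at distance at most $|t|+|j|$ from $(y_0,z_0)$, with neighbors $(y_{t\pm1},z_j)$ and $(y_t,z_{j\pm1})$. This gives (iii).

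The tiles in this grid have area $1$, and adjacent ones lie on opposite sides of their common edge. Hence
\[ \det(y_{t+1}-y_t,\ z_{j+1}-z_j) \]
is a constant, equal to $\pm1$. If two of the steps $y_{t+1}-y_t$ differ, then their difference is parallel to every step $z_{j+1}-z_j$, and these steps are then all equal. So one of the two sequences is an arithmetic progression. Exchanging $H$ and $G$ if necessary, we may assume it is $(z_j)$. As $2K>w_G$, it stays in one row of $G$. Its step is primitive, so it is $\pm g$. Replacing $j$ by $-j$ if necessary, we obtain (i) and (ii).
\end{proof}

\subsection{Paths in a rod}
Suppose $H$ carries $G$. In the coordinates of $H$ we have $g=\langle1,\pm Q\rangle$ with $Q\in\{q,2q\}$. We say that the pair is \textbf{normalized} once we have reflected $H$, if necessary, so that $g=\langle1,Q\rangle$. Replacing $t$ by $-t$ if necessary, we may then assume that $h_Q(y_t)=h_Q(y_0)+t$. Every step $y_{t+1}-y_t$ has the form $\langle k,kQ-1\rangle$ with $k\in\Z$. We name three of these steps:
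\[ v=\langle-1,-Q-1\rangle,\qquad d=\langle0,-1\rangle,\qquad u=\langle1,Q-1\rangle. \]
Note that $u-d=g$. The next lemma is the only place in this section where we use that $\T$ is flag.

\begin{lemma}\label{lem:turn}
Suppose the path $(y_t)$ enters a point $y$ by the step $f$ and leaves it by the step $f'$, where $\{f,f'\}=\{d,u\}$. Then:
\begin{enumerate}[(a)]
\item $\T$ has an edge $\{y,\,y-\alpha f+\beta f'\}$ in $H$ with $\alpha,\beta\ge1$;
\item $y-f+f'\in H$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\{y-f,y+f'\}$ were an edge, then $\{y-f,y+f',z_0,z_1\}$ would be a face, because $\T$ is flag. This is impossible since $|\det(f+f',g)|=2$. So the edges $\{y,y-f\}$ and $\{y,y+f'\}$ are not sides of one triangle, and some edge at $y$ lies strictly inside the convex angle between them. As $f,f'$ is a lattice basis, this proves (a). For (b), observe that $(1,1)$ lies in the convex hull of $(1,0)$, $(0,1)$ and $(\alpha,\beta)$ whenever $\alpha,\beta\ge1$.
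\end{proof}

\begin{lemma}\label{lem:rigid}
Suppose $H$ carries $G$ at $(i_H,i_G)$, the pair is normalized, and $H$ has width $w\le Q+1$. Then $w=Q+1$, and for every $i$ with $|i-i_H|\le12$ the following hold:
\begin{enumerate}[(a)]
\item the path $(y_t)$ contains the edge $\{\langle i,1\rangle,\langle i+1,Q\rangle\}$ and the edges $\{\langle i,r\rangle,\langle i,r+1\rangle\}$ for $1\le r<Q$;
\item $\T$ contains the edges $\{\langle i,0\rangle,\langle i+1,Q\rangle\}$ and $\{\langle i,1\rangle,\langle i+1,Q+1\rangle\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $w\le Q+1$ and $Q\ge4$, the only steps that fit in $H$ are $v$, $d$ and $u$. A step $u$ starts in a row $\le2$ and ends in a row $\ge3$. A step $v$ goes from row $Q+1$ to row $0$.

Suppose a step $v$ has two steps before it. The one just before it must be a step $u$ from a point $y$ in row $2$, and the path must enter $y$ by $d$. By Lemma~\ref{lem:turn}(b), $H$ contains $y+g$, which lies in row $Q+2$. This is absurd. So $v$ can occur only among the first two steps.

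Now discard the first three steps and the last one. In the full path, each remaining step $u$ is preceded and followed by $d$. If it starts in row $r$, then Lemma~\ref{lem:turn}(b), applied at its two ends, gives $r+Q\le w$ and $r-1\ge0$. At least one step $u$ remains, since more than $w$ steps do. Therefore $w=Q+1$, and every remaining step $u$ goes from row $1$ to row $Q$.

The ends of the remaining path lie at least $(K-3-w)/Q\ge18$ columns to the left and to the right of $y_0$. This proves (a). For (b), apply Lemma~\ref{lem:turn}(a) at $\langle i+1,Q\rangle$ and at $\langle i,1\rangle$. The resulting edges end in the rows $Q-\alpha(Q-1)-\beta$ and $1+\alpha+\beta(Q-1)$, respectively, which forces $\alpha=\beta=1$ in both cases.
\end{proof}

\begin{lemma}\label{lem:notboth}
If $A$ carries $C$ at $(i_A,i_C)$, then $A$ does not carry $B$ at $(i_A,i_B)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rigid} with $Q=2q$, for $|i-i_A|\le12$ the triangulation $\T$ contains the vertical edges of column $i$ between rows $1$ and $2q$, and also the edges
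\begin{equation}\label{eq:barrier}
\{\langle i,0\rangle,\langle i+1,2q\rangle\}\quad\text{and}\quad\{\langle i,1\rangle,\langle i+1,2q+1\rangle\}.
\end{equation}
Suppose $A$ carries $B$, with path $(y_t)$. For this path $Q=q$, and its steps are $\langle k,kq-1\rangle$ with $|k|\le2$.

Let $t\ge0$ be minimal such that the step from $y_t$ to $y_{t+1}$ increases the column. Since $h_q$ grows by $1$ at each step and $A$ has width $2q+1$, such a $t$ exists, we have $t\le2q+1$, and $y_t$ lies at most two columns to the left of $y_0$. So $y_{t-1},y_t,y_{t+1},y_{t+2}$ are within $9$ columns of $i_A$. We consider the three steps between these points.

A step with $|k|=2$ would cross a column at a half-integer height between $q-\frac12$ and $q+\frac32$, and so it would cross a vertical edge of $\T$. Hence only $v,d,u$ occur. A step $u$ from row $r$ crosses the first edge in \eqref{eq:barrier} if $1\le r\le q$, and the second if $2\le r\le q+1$. So a step $u$ goes from row $0$ to row $q-1$, or from row $q+2$ to row $2q+1$. This applies in particular to the step from $y_t$ to $y_{t+1}$.

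If $y_{t+1}$ lies in row $q-1$, then the next step can be neither $u$ nor $v$, so it is $d$. Lemma~\ref{lem:turn}(b) then gives a point of $A$ in row $-1$. If $y_t$ lies in row $q+2$, then the previous step must likewise be $d$, and we get a point of $A$ in row $2q+2$. Both are impossible.
\end{proof}

\begin{proposition}\label{prop:cycle}
At the columns $i_A,i_B,i_C$ of Proposition~\ref{prop:columns}, the rod $A$ carries $C$, the rod $C$ carries $B$, and the rod $B$ carries $A$.
\end{proposition}
\begin{proof}
For the pair $A,C$ we have $Q=2q$, while $C$ has width $q+1$. By Lemma~\ref{lem:rigid}, $C$ does not carry $A$. So $A$ carries $C$. By Lemma~\ref{lem:notboth}, $A$ does not carry $B$. So $B$ carries $A$.

Normalizing this last pair requires the reflection of $B$. Lemma~\ref{lem:rigid}(a) thus shows that $\T$ contains the edge $\{\langle i_B,q\rangle,\langle i_B+1,1\rangle\}$ of $B$. If $B$ carried $C$, the same lemma, now without reflection, would give the edge $\{\langle i_B,1\rangle,\langle i_B+1,q\rangle\}$. These two edges cross. Hence $C$ carries $B$.
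\end{proof}

\subsection{Height functions}
We keep the columns $i_A,i_B,i_C$, and now assume that $\T$ is also regular, with height function $\om$. It follows from \eqref{eq:regular} that if $\{p,p'\}$ is an edge of $\T$ and $x,x'$ are lattice points of $P(q,L)$, then
\begin{equation}\label{eq:edge}
p+p'=x+x'\quad\Longrightarrow\quad\om(p)+\om(p')\le\om(x)+\om(x').
\end{equation}
Let $H$ be one of the rods, with direction $e$. For a lattice point $p$ of $H$ outside $\sW\cup\sE$ put
\[ \delta(p)=\om(p+e)-2\om(p)+\om(p-e). \]
Since $p$ is a vertex of $\T$, we have $\delta(p)>0$. We measure the convexity of $\om$ along $H$ by
\[ D(H)=\min_r\ \bigl(\delta\langle i_H-1,r\rangle+\delta\langle i_H,r\rangle+\delta\langle i_H+1,r\rangle\bigr), \]
where $r$ runs through all rows of $H$. This is well defined, because $12\le i_H\le L-12$ by Proposition~\ref{prop:cycle} and Lemma~\ref{lem:rigid}.

\begin{lemma}\label{lem:inequality}
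If $(H,G)$ is one of the pairs $(A,C)$, $(C,B)$, $(B,A)$, then $D(H)>D(G)$.
\end{lemma}
\begin{proof}
In each case $H$ carries $G$ and has width $Q+1$, so Lemma~\ref{lem:rigid} applies. We claim that
\begin{equation}\label{eq:claim}
\delta\langle i,r\rangle>D(G)\qquad\text{for }|i-i_H|\le1\text{ and }1\le r\le Q.
\end{equation}
By Lemma~\ref{lem:rigid}(a), the point $y=\langle i,r\rangle$ of $H$ lies on a vertical edge $\{y,y'\}$ of the path. For $-K\le j<K$, choose an affine function as in \eqref{eq:regular} for the face $\{y,y',z_j,z_{j+1}\}$. Let $\xi_j$ be the restriction of its linear part to $\R^2\times\{0\}$. Then $\xi_j(s)=\pm(\om(y')-\om(y))$ does not depend on $j$, and $\xi_j(g)=\om(z_{j+1})-\om(z_j)$. As $e-g$ is a multiple of $s$, we obtain
\[ \xi_{K-1}(e)-\xi_{-K}(e)=\xi_{K-1}(g)-\xi_{-K}(g)=\sum_{|j|<K}\delta(z_j)\ \ge\ D(G). \]
The inequality holds because these $z_j$ lie in one row of $G$ and include its points in the columns $i_G-1,i_G,i_G+1$. On the other hand, \eqref{eq:regular} gives
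\[ \om(y+e)-\om(y)>\xi_{K-1}(e)\qquad\text{and}\qquad\om(y)-\om(y-e)<\xi_{-K}(e). \]
Subtracting, we get \eqref{eq:claim}.

It remains to bound the sums in the definition of $D(H)$ for $r\in\{0,Q+1\}$. Let $p=\langle i_H,r\rangle$. By Lemma~\ref{lem:rigid}(b), there is a point $y$ as in \eqref{eq:claim} such that $\{y-e,p-e\}$ and $\{y+e,p+e\}$ are edges of $\T$. From \eqref{eq:edge} we get
\begin{align*}
\om(y-e)+\om(p-e)&\le\om(y)+\om(p-2e),\\
\om(y+e)+\om(p+e)&\le\om(y)+\om(p+2e).
\end{align*}
Adding these inequalities gives $\delta(y)\le\delta(p-e)+\delta(p)+\delta(p+e)$. So the sum for every row of $H$ is greater than $D(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $L$ be as large as Proposition~\ref{prop:columns} requires. If $\T$ were a quadratic triangulation of $P(q,L)$, then Lemma~\ref{lem:inequality} would give
\[ D(A)>D(C)>D(B)>D(A), \]
which is a contradiction.
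\end{proof}

\end{document}
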